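# Many-Body Metastability of Bose-Einstein Condensation of Attractive Atoms in a Harmonic Trap at $T>0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The metastability of a trapped Bose gas with negative scattering length is derived at $T>0$ from the $N$-body Hamiltonian, in a weak-coupling limit. The trap may be anisotropic, and the atom number may exceed the $T=0$ collapse limit by a diverging factor. Each well of a mean-field free energy is shown to carry a restricted Gibbs state. Under the exact Schrödinger evolution, this state is stationary in trace norm for at least an Arrhenius time, with the full free-energy barrier in the exponent. When the free energy has no local minimum, every restricted state is driven to the boundary of its restriction.

---

Experiments on $^7$Li have shown that atoms with an attractive interaction can form a condensate of limited size inside a much larger thermal cloud [1]. At $T=0$ the limit is explained by the Gross-Pitaevskii equation (GPE) [2]. Such a gas is at best metastable, since a collapsed cloud has lower free energy.

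Bergeman [3] studied the problem at $T>0$ by solving the Hartree equations numerically. He found a narrow condensate peak near $T_c$, and interpreted the failure of the iteration at lower $T$ as collapse. Later work included exchange and collective excitations and mapped the region of stability [4–6]. Stoof [7] argued that for $kT\gg\hbar\omega$ the decay rate is proportional to $e^{-\Delta F/kT}$, where $\Delta F$ is the mean-field barrier. This rate has since been evaluated with increasing care [8]. All these studies start from an approximate description of the gas, so they do not establish that the $N$-body system has a long-lived thermal state.

Here we construct such a state. We determine its condensate and prove that its lifetime is at least $\exp[(1-o(1))\Delta F/kT]$. The result covers fixed $T/T_c<1$. It also covers the window near $T_c$ studied in Ref. [3], where the condensate fraction is small.

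Rigorous results on trapped gases at $T>0$ include condensation for repulsive interactions [9] and mean-field dynamics over fixed times [10]. Large deviations of the ideal-gas condensate are treated in Ref. [11]. For attractive interactions, the closest results derive classical Gibbs measures from quantum gases, in one dimension [12] and, for a fixed bounded interaction, on the torus in two and three dimensions [13]. Those works describe equilibrium states, and contain no barrier against collapse. We use restricted ensembles in the sense of Penrose and Lebowitz [14], and an argument related to quantum bottleneck theorems [15]. The general bottleneck estimate involves the square root of a probability and would give half the Arrhenius exponent. We recover the other half by bounding off-diagonal elements of the density matrix.

We set $\hbar$, Boltzmann's constant, the atomic mass and $(\omega_1\omega_2\omega_3)^{1/3}$ equal to 1. Let $V=\frac12\sum_\alpha\omega_\alpha^2x_\alpha^2$ and $e_0=\frac12\sum_\alpha\omega_\alpha$. The operator $h=-\frac12\nabla^2+V-e_0$ has eigenvalues $0=\epsilon_0<\epsilon_1\le\cdots$. The Hamiltonian for $N$ bosons is

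$$H=H_0-g\sum_{i<j}w_r(x_i-x_j),\qquad H_0=\sum_ih_i,\qquad w_r(x)=r^{-3}w(x/r). \tag{1}$$

Here $g>0$, and $w$ is real, even, bounded and integrable, with $\int w=1$. With $\beta=1/T$, put

$$N_c=\sum_{j\ge1}(e^{\beta\epsilon_j}-1)^{-1},\qquad L=-\sum_{j\ge1}\ln(1-e^{-\beta\epsilon_j}).$$

We consider any sequence of parameters with

$$T\to\infty,\quad \zeta(2)gT^2\to\sigma\in[0,\infty),\quad g(N-N_c)\to\nu\in\mathbb R,\quad r\to0,\quad r^3T^2\to\infty, \tag{2}$$

where $\nu>0$ if $\sigma=0$. Since $g/r\to0$, the scattering length is asymptotic to $-g/4\pi$. The range $r$ may be much shorter than the thermal wavelength. Fixed $T/T_c<1$ corresponds to $\sigma=0$. For $\sigma>0$ one has $T/T_c\to1$ and $N\sim g^{-3/2}$, while the $T=0$ limit on $N$ is of order $1/g$.

The large parameter is

$$s=1/(gT).$$

By (2), $T\le Cs$, and $N$, $1/g$ and $1/r$ are bounded by powers of $s$. Constants $C$ do not vary along the sequence.

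For a condensate of density $\rho/g$, the mean-field free energy is $F(\rho)/g$, where

$$F(\rho)=I(\rho)-\tfrac12\|\rho\|^2,\qquad I(\rho)=\langle\sqrt\rho,h\sqrt\rho\rangle+\frac{(\nu-\int\rho)^2}{2\sigma}. \tag{3}$$

Unlabeled norms, and the topology on densities, are those of $L^2(\mathbb R^3)$. We set $I=\infty$ unless $\rho\ge0$ and $\sqrt\rho$ is in the form domain of $h$. The last term in $I$ is the cost of exchanging atoms with the thermal cloud, whose number variance is $\zeta(2)T^3$ [16]. For $\sigma=0$ it means the constraint $\int\rho=\nu$. The functional $I$ is convex. Its sublevel sets are compact, because the form domain embeds compactly in $L^2\cap L^4$.

A *well* $\mathcal W$ is a bounded path component of a set $\{F<c\}$. Its *depth* is $\Delta=c-\inf_{\mathcal W}F$. As $c$ is raised to the level at which the component becomes unbounded, $\Delta/g$ approaches the barrier $\Delta F$ against collapse.

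To restrict the $N$-body ensemble we need observables that correspond to $\rho$. Take a sequence of nonnegative $C_c^\infty$ functions that is dense among nonnegative $L^2$ functions, and orthonormalize it to obtain a basis $f_1,f_2,\dots$. Let $\gamma_0=(e^{\beta(h+1)}-1)^{-1}$ and $n(x)=\gamma_0(x,x)$. Define

$$X_j=g\sum_if_j(x_i),\qquad Q=g^2\sum_{i\ne j}w_r(x_i-x_j)-q,$$

$$q=g^2\iint w_r(x-x')\,[\,n(x)n(x')+|\gamma_0(x,x')|^2\,]\,dx\,dx'.$$

Thus $H=H_0-(Q+q)/2g$. The constant $q$, which may diverge, accounts for the direct and exchange energies of the thermal cloud. We compare

$$Y=(Q,X_1,X_2,\dots)\quad\text{with}\quad y(\rho)=(\|\rho\|^2,\langle f_1,\rho\rangle,\langle f_2,\rho\rangle,\dots),$$

using the metric $d(y,y')=\sum_{j\ge0}2^{-j}\min(1,|y_j-y_j'|)$. The map $\rho\mapsto y(\rho)$ is continuous and injective.

A *wall* is a fixed function $G(y)=\frac12(y_0-K)_++G_1(y)$, where $K>0$ and $G_1\ge0$ is bounded and continuous. It defines a restricted state and a restricted free energy,

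$$\Gamma_G=Z_G^{-1}e^{-\beta[H+G(Y)/g]},\qquad F_G(\rho)=F(\rho)+G(y(\rho)).$$

The wall serves only to prepare the state. The time evolution is generated by $H$ alone.

We say that a random variable obeys a large deviation principle (LDP) with rate $J$ if $s^{-1}\ln P$ is asymptotically at most $-\inf J$ on closed sets and at least $-\inf J$ on open sets. All rates below have compact sublevel sets.

**Theorem 1.** *For every wall, $Y$ obeys an LDP in the state $\Gamma_G$. The rate is $F_G(\rho)-\min F_G$ at $y(\rho)$, and is infinite at points not of this form. Moreover,*

$$\ln Z_G=L+s\,(q/2-\min F_G)+o(s). \tag{4}$$

**Theorem 2.** *Let $\mathcal W$ be a well of depth $\Delta$, let $\mathcal M$ be the set of minimizers of $F$ in $\mathcal W$, and let $0<\delta<\Delta/2$. There is a wall $G$, vanishing near $y(\mathcal M)$, such that $\mathcal M$ is the set of minimizers of $F_G$ and the following statements hold.*

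*(a) For all sufficiently large $T$ and all real $t$,*

$$\big\|e^{-iHt}\Gamma_Ge^{iHt}-\Gamma_G\big\|_{\rm tr}\le|t|\,\exp\Big(-\frac{\Delta-2\delta}{gT}\Big). \tag{5}$$

*(b) Let $\gamma$ be the one-body density matrix of $\Gamma_G$, with trace $N$. If $0\notin\mathcal M$, then $\liminf g\|\gamma\|_{\rm op}>0$. If $\mathcal M=\{\rho_*\}$, then $g\gamma\to|\sqrt{\rho_*}\rangle\langle\sqrt{\rho_*}|$ in operator norm.*

The proofs rest on three lemmas about the ideal gas. Mehler's formula gives $e^{-th}(x,x)\le C(1+t^{-3/2})$. Expanding $\gamma_0$ in a geometric series, and using $e^x-1\ge x$ for the last bound, we have

$$\|n\|_\infty\le CT^{3/2},\qquad \int n\le CT^3,\qquad \gamma_0\le T(h+1)^{-1}. \tag{6}$$

For a one-body perturbation $B$, let $e(B)$ be the lowest eigenvalue of $h-B$, and put

$$\Lambda(B)=\min_{\mu\le e(B)}\big(\tfrac12\sigma\mu^2-\nu\mu\big).$$

This is a differentiable function of $e(B)$, with derivative $-(\nu-\sigma e(B))_+$. For a real potential $f\in L^2$, maximizing first at fixed $\int\rho$ gives

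$$\Lambda(f)=\max_\rho\,[\langle f,\rho\rangle-I(\rho)]. \tag{7}$$

The maximizer is the square of the ground state of $h-f$, normalized to mass $(\nu-\sigma e(f))_+$.

Suppose that $\rho$ is a local minimizer of $F$. Varying it along segments and using the convexity of $I$ shows that $\rho$ attains the maximum in (7) for $f=\rho$. Hence $\phi=\sqrt\rho$ solves the GPE

$$(h-\phi^2)\phi=\mu\phi,\qquad \mu=e(\rho)\le0,\qquad \int\phi^2=(\nu-\sigma\mu)_+. \tag{8}$$

**Lemma 1.** *Let $B=f+A$, where $f\in C_c^\infty$ is fixed and real, and $A$ is self-adjoint. Let $Z(B)$ be the canonical partition function of $N$ ideal bosons with one-body Hamiltonian $h-B$. Then $\ln Z(B)=L+s\Lambda(B)+o(s)$, uniformly for bounded $\|A\|_{\rm tr}$.*

*Proof.* For $\mu<e(B)$, let $\Xi(\mu)$ be the grand partition function and $\pi_\mu$ the distribution of the particle number. Define the convex function

$$p(\mu)=s^{-1}[\ln\Xi(\mu)-\beta\mu N-L].$$

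Then

$$\ln Z(B)=L+sp(\mu)+\ln\pi_\mu(N). \tag{9}$$

At the minimum of $p$, the mean of $\pi_\mu$ is $N$. This distribution is a convolution of geometric distributions, so it is log-concave. Jensen's inequality and the maximal entropy of a distribution with mean $N$ give

$$0\ge\ln\pi_\mu(N)\ge\sum_k\pi_\mu(k)\ln\pi_\mu(k)\ge-1-\ln(N+1).$$

It therefore suffices to show that $\min p=\Lambda(B)+o(1)$.

The eigenvalues $\epsilon_j(B)$ of $h-B$ differ from $\epsilon_j$ by at most $\|B\|_{\rm op}$. Their counting function is thus asymptotic to $\epsilon^3/6$, and

$$p''(\mu)=\frac gT\sum_j\frac1{4\sinh^2[\beta(\epsilon_j(B)-\mu)/2]}=gT^2\Big[\int_0^\infty\frac{x^2\,dx}{8\sinh^2(x/2)}+o(1)\Big]\to\sigma. \tag{10}$$

This holds uniformly for bounded $\mu$ that stay a fixed distance below $e(B)$. The singularity of the summand is harmless, since levels below $\eta T$ contribute at most $CgT(1+\eta T)$.

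For $B=0$ and fixed $\mu<0$, deleting the level $j=0$ changes $p$ by $O(s^{-1}\ln T)$. The remaining function has value $0$ and slope $g(N_c-N)\to-\nu$ at $\mu=0$, and it obeys (10) up to that point. Hence $p(\mu)\to\frac12\sigma\mu^2-\nu\mu$.

For general $B$, take $\mu\le-1-\|f\|_\infty-\|A\|_{\rm tr}$, and switch on first $f$ and then $A$. During the first step the density is at most $n$, by the Feynman-Kac formula. So $\ln\Xi$ changes by at most $\beta\|f\|_1\|n\|_\infty=O(T^{1/2})$. During the second step all occupation numbers are at most $T$, so the change is at most $\|A\|_{\rm tr}$. Both changes are $o(s)$, and $p$ has the same limit as before at these $\mu$.

By (10), the convergence of $p$ and $p'$ extends to the whole range in which (10) holds. Convexity controls $p$ close to $e(B)$. It also controls $p$ at large negative $\mu$, where the limiting slope is negative. ∎

The Feynman-Kac formula represents the ideal canonical gas by a probability measure $\mathbb P$ on $\beta$-periodic paths $x(\tau)$ of unordered configurations. This measure is invariant under shifts of $\tau$. For bounded symmetric functions $A,A',W$ of the positions,

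$$\mathrm{Tr}\big[Ae^{-\tau(H_0+W)}A'e^{-(\beta-\tau)(H_0+W)}\big]=Z(0)\,\mathbb E\Big[A(x(0))A'(x(\tau))\,e^{-\int_0^\beta W(x(\tau'))d\tau'}\Big]. \tag{11}$$

Call a sequence of events *negligible* if, for every $M$, its probability is eventually below $e^{-Ms}$. The next lemma shows that the observables $X_j$ hardly move in imaginary time.

**Lemma 2.** *For each $j$ and $\eta>0$, the event $|X_j(\tau)-X_j(0)|>\eta$ is negligible, uniformly in $\tau$.*

*Proof.* We use Davies' conjugation method [17]. For real $a$, put $S=e^{-aX_j}e^{-\tau H_0}e^{aX_j}$ and $b=\frac12a^2g^2N\|\nabla f_j\|_\infty^2$. Then

$$\mathrm{Re}\langle e^{-aX_j}\Psi,H_0e^{aX_j}\Psi\rangle=\langle\Psi,(H_0-\tfrac12a^2|\nabla X_j|^2)\Psi\rangle\ge\langle\Psi,(H_0-b)\Psi\rangle.$$

Let $E_1\le E_2\le\cdots$ be the eigenvalues of $H_0$. Differentiating $\|S\Psi\|^2$ in $\tau$ gives $\|S\|_{\rm op}\le e^{-\tau(E_1-b)}$.

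Now apply the same argument on the $k$th antisymmetric tensor power of the $N$-boson space. It bounds the product of the $k$ largest singular values of $S$ by $\prod_{i\le k}e^{-\tau(E_i-b)}$. By weak logarithmic majorization, the Schatten norm of $S$ of order $\beta/\tau$ is at most $e^{\tau b}Z(0)^{\tau/\beta}$.

Hölder's inequality in (11) gives $\mathbb E\,e^{a[X_j(\tau)-X_j(0)]}\le e^{\beta b}$. Optimizing over $a$,

$$\mathbb P\big(|X_j(\tau)-X_j(0)|>\eta\big)\le2\exp\Big(-s\,\frac{\eta^2T^2}{2gN\|\nabla f_j\|_\infty^2}\Big).$$

Since $gN\le CT$, the event is negligible. ∎

The third lemma shows that finitely many $X_j$ determine the interaction energy. This remains true even when almost all the atoms belong to the thermal cloud.

**Lemma 3.** *Given $\eta,M>0$, every sufficiently large fixed $k$ satisfies*

$$\limsup\,s^{-1}\ln\mathbb P\Big(\Big|Q(0)-\sum_{j\le k}X_j(0)^2\Big|>\eta\Big)\le-M.$$

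*Proof.* For $B=0$, Eq. (9) and the proof of Lemma 1 give $\pi_{-1}(N)\ge e^{-Cs}$. As $M$ is arbitrary, it suffices to prove the estimate in the grand canonical ideal gas with $\mu=-1$.

That state is a Gaussian mixture of coherent states, a representation also used in Ref. [13]. Its positions form a Poisson process with random intensity $R=|\chi|^2/g$, where $\chi$ is a circular complex Gaussian field with covariance $g\gamma_0$ [18]. We treat the Gaussian fluctuations first and the Poisson fluctuations second.

Put

$$\Theta(\chi)=\iint|\chi(x)|^2w_r(x-x')|\chi(x')|^2\,dx\,dx'.$$

Wick's rule gives $\mathbb E\Theta=q$. By (2) and (6), for $p\ge2$,

$$\mathbb E\|\chi\|_p^p=C_p\,g^{p/2}\int n^{p/2}\le CT^{3/2-p/4}.$$

The $L^2$ gradient of $\Theta$ has norm at most $C\|\chi\|_6^3$, and the covariance is at most $gT$. The Gaussian Poincaré inequality gives $\mathrm{Var}\,\Theta\le C/s$. Hence, for large $C$, the set of fields $\psi$ satisfying

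$$\|\psi\|_4^4\le CT^{1/2},\quad\|\psi\|_6\le C,\quad\|\psi\|_8\le CT^{-1/16},\quad|\Theta(\psi)-q|\le Cs^{-1/2} \tag{12}$$

has probability at least $\frac12$.

Borell's inequality [19] states that a set of Gaussian measure at least $\frac12$, enlarged by the Cameron-Martin ball of radius $z$, has measure at least $1-e^{-z^2/2}$. Here the squared Cameron-Martin norm is

$$2\langle\phi,(g\gamma_0)^{-1}\phi\rangle\ge2s\langle\phi,(h+1)\phi\rangle.$$

So, except with probability $e^{-Ms}$,

$$\chi=\psi+\phi,\qquad \psi\text{ obeys (12)},\qquad\langle\phi,(h+1)\phi\rangle\le M. \tag{13}$$

All estimates below are uniform over such $\chi$.

These $\phi$ are bounded in $L^p$ for $8/5\le p\le6$. The upper endpoint is Sobolev's inequality. The lower follows from $\|\phi\|_{8/5}\le\|(1+|x|)\phi\|\,\|(1+|x|)^{-1}\|_8$.

Expand $\Theta(\psi+\phi)$. By Hölder's inequality, a term with $l=1,2,3$ factors of $\psi$ is at most $\|w\|_1\|\psi\|_8^l\|\phi\|_p^{4-l}$, with $p=24/7,\ 8/3,\ 8/5$ respectively. These terms tend to zero. The densities $|\phi|^2$ lie in a fixed compact subset of $L^2$, on which convolution with $w_r$ converges uniformly to the identity. Therefore

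$$\Theta(\chi)-q=\big\||\phi|^2\big\|^2+o(1),\qquad\langle f_j,|\chi|^2\rangle=\langle f_j,|\phi|^2\rangle+o(1). \tag{14}$$

By the same compactness, $\sum_{j>k}\langle f_j,|\phi|^2\rangle^2<\eta/2$ for all large $k$.

Now condition on $\chi$. By (12) and (13),

$$\|R\|_3\le C/g,\qquad\|R\|^2\le CT^{1/2}/g^2.$$

In terms of the compensated single and double Poisson integrals $J_1$ and $J_2$,

$$Q=\Theta(\chi)-q+2g^2J_1(w_r*R)+g^2J_2(w_r),\qquad X_j=\langle f_j,|\chi|^2\rangle+gJ_1(f_j).$$

Each of the following bounds fails with probability at most $Ce^{-u}$:

$$|J_1(v)|\le C\Big[\Big(u\int v^2R\Big)^{1/2}+u\|v\|_\infty\Big],$$

$$|J_2(w_r)|\le C\big(a_1u^{1/2}+a_2u+a_3u^{3/2}+a_4u^2\big).$$

The first is Bernstein's inequality. The second is due to Houdré and Reynaud-Bouret [20]. Its parameters, together with their bounds from Young's inequality, are

$$a_1^2=\langle R,w_r^2*R\rangle\le CT^{1/2}g^{-2}r^{-3},\qquad a_2=\big\||w_r|*R\big\|_\infty\le C/(gr),$$

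$$a_3^2=\|w_r^2*R\|_\infty\le C/(gr^4),\qquad a_4=\|w_r\|_\infty\le Cr^{-3}.$$

Ref. [20] is stated on an interval, which is isomorphic as a measure space to $(\mathbb R^3,R\,dx)$. It has an operator norm in place of $a_2$, and that norm is at most $a_2$ by Schur's test.

Take $u=Ms$, and use $\int(w_r*R)^2R\le C\|R\|_3^3$ and $\int f_j^2R\le C\|R\|_3$. We obtain

$$g|J_1(f_j)|+g^2|J_1(w_r*R)|\le C\big[T^{-1/2}+(rT)^{-1}\big],$$

$$g^2|J_2(w_r)|\le C\big[(r^3T^{5/2})^{-1/2}+(rT)^{-1}+r^{-2}T^{-3/2}+r^{-3}T^{-2}\big].$$

Both right sides vanish because $r^3T^2\to\infty$. Together with (14), this proves the lemma. ∎

*Proof of Theorem 1.* A bar will denote an average over $\tau\in[0,\beta]$. We use the following observation twice. Suppose that $|D(\tau)|$ is bounded by a power of $s$, and that $|D(\tau)|>\eta$ is negligible uniformly in $\tau$, for every $\eta>0$. Then $|\bar D|>2\eta$ is negligible. This follows from Markov's inequality applied to the time average of $|D|\,1_{|D|>\eta}$.

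For $f=\sum_{j\le k}\lambda_jf_j$, Eq. (11) and Lemma 1 give

$$s^{-1}\ln\mathbb E\exp\Big(s\sum_{j\le k}\lambda_j\bar X_j\Big)\to\Lambda(f)-\Lambda(0).$$

The limit is finite and differentiable in $\lambda$, since the ground state of $h-f$ is simple. By the Gärtner-Ellis theorem [21, Thm. 2.3.6], $(\bar X_j)_{j\le k}$ obeys an LDP whose rate is the Legendre transform of this limit. By (7), convexity and compactness, the rate at $\xi\in\mathbb R^k$ is

$$\min\{I(\rho):\langle f_j,\rho\rangle=\xi_j\text{ for }j\le k\}-\min I.$$

Lemma 2 and the observation show that $|\bar X_j-X_j(0)|>\eta$ is negligible. Hence $(X_j(0))_{j\le k}$ obeys the same LDP [21, Thm. 4.2.13]. The whole sequence $(X_j(0))$ then obeys an LDP whose rate is the supremum over $k$ [21, Thm. 4.6.1]. By compactness, this supremum equals $I(\rho)-\min I$ at the coefficient sequence of $\rho$, and is infinite elsewhere.

On sublevel sets of $I$, the sums $\sum_{j\le k}\langle f_j,\rho\rangle^2$ converge uniformly to $\|\rho\|^2$. This fact and Lemma 3 are the hypotheses of the approximate contraction principle [21, Thm. 4.2.23]. So under $\mathbb P$, $Y(0)$ obeys an LDP with rate $I(\rho)-\min I$ at $y(\rho)$.

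In particular, except with probability $e^{-Ms}$, $Y(0)$ lies within any prescribed distance of a compact set that depends only on $M$. Combining this with Lemma 2, and with Lemma 3 at times $0$ and $\tau$, we find that

$$d(Y(\tau),Y(0))>\eta\quad\text{is negligible, uniformly in }\tau. \tag{15}$$

Put $U(y)=G(y)-y_0/2=G_1(y)-\frac12\min(y_0,K)$. Then

$$\beta[H+G(Y)/g]=\beta H_0+sU(Y)-sq/2.$$

The function $U$ is continuous and bounded below, and $|U(Y)|$ is bounded by a power of $s$. By (15), uniform continuity near compact sets, and the observation, $|\overline{U(Y)}-U(Y(0))|>\eta$ is negligible.

The path measure of $\Gamma_G$ is $\mathbb P$ weighted by $\exp[-s\overline{U(Y)}]$. By Varadhan's lemma [21, Sec. 4.3], this weight adds $U$ to the rate, up to normalization. Since $I(\rho)+U(y(\rho))=F_G(\rho)$, the LDP and Eq. (4) follow. The normalized weight is at most $e^{Cs}$, so (15) also holds for the path measure of $\Gamma_G$. ∎

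*Proof of Theorem 2.* We first build the wall. Put $c'=c-\delta$ and choose $K>\sup_{\mathcal W}\|\rho\|^2$. Define

$$\mathcal C=\{\rho:I(\rho)-\tfrac12\min(\|\rho\|^2,K)\le c'\},\qquad\mathcal A=\mathcal C\cap\mathcal W=\{\rho\in\mathcal W:F(\rho)\le c'\}.$$

The set $\mathcal C$ is compact, $F\le c'$ on it, and $\mathcal A$ is nonempty. By convexity of $I$, on the segment joining $\rho,\rho'\in\mathcal C$ we have

$$F\le c'+\|\rho-\rho'\|^2/8.$$

Since $\mathcal W$ is a path component of $\{F<c\}$, the sets $\mathcal A$ and $\mathcal C\setminus\mathcal A$ are at least $\sqrt{8\delta}$ apart. Both are therefore compact, and their images under $y$ are compact and disjoint.

Choose $G_1$ to vanish near $y(\mathcal A)$ and to exceed $|c'|+K$ on $y(\mathcal C\setminus\mathcal A)$. Then $G$ vanishes near $y(\mathcal A)$, and $\{F_G\le c'\}=\mathcal A$. It follows that $\min F_G=c-\Delta$, attained exactly on $\mathcal M$.

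(a) Write $\Gamma=\Gamma_G$. Let $\Sigma$ be the support of $G$. Let $\Sigma'$ be its closed $\eta$-neighborhood, with $\eta$ so small that $\Sigma'$ misses $y(\mathcal A)$. Let $P$ and $P'$ project onto configurations with $Y\in\Sigma$ and $Y\in\Sigma'$, respectively. Theorem 1 gives

$$\mathrm{Tr}\,P'\Gamma\le e^{-s(\Delta-\delta)+o(s)}.$$

Insert $P'+(1-P')$ between the factors of $\Gamma=\Gamma^{1/2}\Gamma^{1/2}$. The Cauchy-Schwarz inequality for Hilbert-Schmidt norms, with $P\le P'$, yields

$$\|P\Gamma\|_{\rm tr}\le\mathrm{Tr}\,P'\Gamma+\big[\mathrm{Tr}\,P\Gamma^{1/2}(1-P')\Gamma^{1/2}\big]^{1/2}.$$

By (11), the last trace is the probability, in the path measure of $\Gamma$, that $Y(0)\in\Sigma$ and $Y(\beta/2)\notin\Sigma'$. This event is negligible by (15). Thus

$$\|P\Gamma\|_{\rm tr}\le e^{-s(\Delta-\delta)+o(s)}.$$

Since $\Gamma$ commutes with $H+G(Y)/g$, and $G(Y)=G(Y)P$,

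$$\|e^{-iHt}\Gamma e^{iHt}-\Gamma\|_{\rm tr}\le\frac{|t|}{g}\|[G(Y),\Gamma]\|_{\rm tr}\le\frac{2|t|}{g}\|G(Y)\|_{\rm op}\|P\Gamma\|_{\rm tr}.$$

The factor $\|G(Y)\|_{\rm op}/g$ is bounded by a power of $s$, which proves (5).

(b) Use $\Gamma$ as a trial state in the Gibbs variational principle for $Z(B)$. By (4), its entropy minus $\beta\,\mathrm{Tr}\,H_0\Gamma$ equals $L-s\min F_G+s\,\mathrm{Tr}\,U(Y)\Gamma+o(s)$. Lemma 1 then gives

$$g\,\mathrm{Tr}\,B\gamma\le\Lambda(B)+\min F_G-\mathrm{Tr}\,U(Y)\Gamma+o(1). \tag{16}$$

Suppose that $0\notin\mathcal M$. By compactness, some $f\ge0$ in the span of the $f_j$ has $\min_{\mathcal M}\langle f,\rho\rangle>0$. Theorem 1 implies $\liminf g\,\mathrm{Tr}f\gamma>0$.

Let $\Pi$ project onto the levels of $h$ with energy at most $M\|f\|_\infty$, and put $\Pi^\perp=1-\Pi$. The operator $B=M\Pi^\perp f\Pi^\perp$ differs from $Mf$ by a fixed operator of finite rank, and $e(B)=0$. Equation (16) gives

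$$\limsup g\,\mathrm{Tr}\,\Pi^\perp f\Pi^\perp\gamma\le C/M,$$

with $C$ independent of $M$. Since $f\le2\Pi f\Pi+2\Pi^\perp f\Pi^\perp$, a large fixed $M$ gives $\liminf g\,\mathrm{Tr}\,\Pi\gamma>0$. The rank of $\Pi$ is fixed, so $\liminf g\|\gamma\|_{\rm op}>0$.

Finally, suppose that $\mathcal M=\{\rho_*\}$. Then $Y$ concentrates exponentially at $y(\rho_*)$. The variables $U(Y)$ and $X_j$ are bounded by powers of $s$, so their expectations converge. Take $B=f+\theta|v\rangle\langle v|$, with $f$ in the span of the $f_j$ and $\|v\|=1$. Uniformly in $v$, Eq. (16) becomes

$$\langle f,\rho_*\rangle+\theta g\langle v,\gamma v\rangle\le\Lambda(f+\theta|v\rangle\langle v|)+I(\rho_*)+o(1).$$

After taking the limit (2), let $f\to\rho_*$ in $L^2$. By Sobolev's inequality, the lowest eigenvalue is continuous in $f$, uniformly in $v$. Since $\rho_*$ attains the maximum in (7) for $f=\rho_*$, we obtain

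$$\theta g\langle v,\gamma v\rangle\le\Lambda(\rho_*+\theta|v\rangle\langle v|)-\Lambda(\rho_*)+o(1)=\theta|\langle v,\sqrt{\rho_*}\rangle|^2+O(\theta^2)+o(1).$$

The last step is perturbation theory for a simple isolated eigenvalue, and is again uniform in $v$. Taking both signs of $\theta$ and letting $\theta\to0$ completes the proof. ∎

Theorem 1 also shows that these states are far from true equilibrium. Every wall gives $\mathrm{Tr}\,e^{-\beta H}\ge Z_G$. With $G_1=0$ we have $\min F_G\to-\infty$ as $K\to\infty$, because $F$ is unbounded below under compression. By (4), the free energy of any fixed restricted state exceeds the true one by an amount much larger than $1/g$.

The metastable state is insensitive to the choice of wall. If $G$ and $G'$ are two walls constructed for the same well, Pinsker's inequality gives

$$\|\Gamma_G-\Gamma_{G'}\|_{\rm tr}^2\le\mathrm{Tr}\,(\Gamma_G-\Gamma_{G'})(\ln\Gamma_G-\ln\Gamma_{G'})\le s\,[\mathrm{Tr}\,G'(Y)\Gamma_G+\mathrm{Tr}\,G(Y)\Gamma_{G'}].$$

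The right side is exponentially small in $s$, by Theorem 1.

Conversely, suppose that $F$ has no local minimizer. Then, for any wall, every minimizer $\rho$ of $F_G$ has $y(\rho)$ in the support of $G$. By Theorem 1, $Y$ concentrates at that support. In this sense the loss of the mean-field minimum is a loss of metastability for the $N$-body gas.

It remains to show that both cases occur. For the first, we adapt the usual construction of local minimizers at $T=0$ [22]. Let $\lambda>0$ and

$$\kappa_\lambda=\inf_\phi\frac{\langle\phi,(h+\lambda)\phi\rangle}{\|\phi\|_4^2}>0.$$

Completing the square in (3) gives

$$F(\rho)\ge\kappa_\lambda\|\rho\|-\tfrac12\|\rho\|^2-\lambda\nu-\tfrac12\sigma\lambda^2.$$

Assume that $\nu>0$ and

$$D_\lambda=\tfrac12\kappa_\lambda^2-\lambda\nu-\tfrac12\sigma\lambda^2>0. \tag{17}$$

Then $F\ge D_\lambda$ on the sphere $\|\rho\|=\kappa_\lambda$. Let $\phi_0$ be the normalized oscillator ground state. The density $\nu\phi_0^2$ has $F<0$ and norm at most $\lambda\nu/\kappa_\lambda<\kappa_\lambda$. Its component in $\{F<D_\lambda\}$ is therefore a well of depth greater than $D_\lambda$. The minimizers are nonzero, since $F(0)>0$. In every trap, (17) holds for all sufficiently small $\sigma\ge0$ and $\nu>0$.

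For the second case, let $\rho$ be a local minimizer with $\nu>0$. By (8), its mass $m$ is at least $\nu$. Put

$$E_k=\tfrac12\|\nabla\sqrt\rho\|^2,\qquad E_p=\int V\rho,\qquad E_i=\tfrac12\|\rho\|^2.$$

The first and second variations under dilation give $E_k=E_p+\frac32E_i$ and $E_i\le\frac83E_p$. Hence

$$0\ge\mu m=E_k+E_p-2E_i-e_0m\ge\tfrac23E_p-e_0m.$$

So $E_p\le\frac32e_0m$ and $E_i\le4e_0m$. At least half the mass then lies in $\Omega=\{V\le3e_0\}$, which gives $E_i\ge m^2/(8|\Omega|)$. Thus $F$ has no local minimizer when $\nu>32e_0|\Omega|$.

For orientation, the parameters of Ref. [3] at 161 nK correspond to $g\approx5.5\times10^{-3}$, $T\approx25$, $\sigma\approx5.6$ and $s\approx7$. The case $\sigma>0$ is therefore the relevant one. Our theorems are asymptotic, however, and give no error bars at these values. They also concern the soft potential (1), with $r\gg T^{-2/3}$, so they do not describe recombination into the molecular states of real lithium. Equation (5) bounds the lifetime from below; we have not proved a matching upper bound.

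In conclusion, in the limit (2) a metastable condensate peak inside a thermal cloud of attractive bosons follows from the $N$-body Schrödinger equation. Every well of the free energy (3) carries a thermal state that survives for at least the Arrhenius time set by its depth, to leading exponential order. This holds even when the total atom number is arbitrarily many times the $T=0$ limit.

---

[1] C. C. Bradley, C. A. Sackett, J. J. Tollett and R. G. Hulet, Phys. Rev. Lett. **75**, 1687 (1995); C. C. Bradley, C. A. Sackett and R. G. Hulet, *ibid.* **78**, 985 (1997).

[2] P. A. Ruprecht, M. J. Holland, K. Burnett and M. Edwards, Phys. Rev. A **51**, 4704 (1995).

[3] T. Bergeman, "Mean Field Calculations of Bose-Einstein Condensation of $^7$Li Atoms in a Harmonic Trap," arXiv preprint (April 1996).

[4] M. Houbiers and H. T. C. Stoof, Phys. Rev. A **54**, 5055 (1996).

[5] M. J. Davis, D. A. W. Hutchinson and E. Zaremba, J. Phys. B **32**, 3993 (1999).

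[6] E. J. Mueller and G. Baym, Phys. Rev. A **62**, 053605 (2000).

[7] H. T. C. Stoof, J. Stat. Phys. **87**, 1353 (1997).

[8] C. Huepe *et al.*, Phys. Rev. Lett. **82**, 1616 (1999); A. Junginger *et al.*, arXiv:1411.0458.

[9] A. Deuchert, R. Seiringer and J. Yngvason, Commun. Math. Phys. **368**, 723 (2019).

[10] M. Caporaletti, A. Deuchert and B. Schlein, arXiv:2203.17204.

[11] A. Deuchert and X. Li, arXiv:2608.26378.

[12] A. Rout and V. Sohinger, Commun. Partial Differ. Equ. **48**, 1008 (2023).

[13] L. Lü, arXiv:2612.24610, and references therein.

[14] O. Penrose and J. L. Lebowitz, J. Stat. Phys. **3**, 211 (1971).

[15] T. Rakovszky, B. Placke, N. P. Breuckmann and V. Khemani, arXiv:2412.09598; see also C. Yin and A. Lucas, Phys. Rev. Lett. **133**, 137101 (2024).

[16] H. D. Politzer, Phys. Rev. A **54**, 5048 (1996).

[17] E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge University Press, 1989).

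[18] O. Macchi, Adv. Appl. Probab. **7**, 83 (1975).

[19] C. Borell, Invent. Math. **30**, 207 (1975).

[20] C. Houdré and P. Reynaud-Bouret, in *Stochastic Inequalities and Applications*, Progr. Probab. **56** (Birkhäuser, 2003), p. 55, Sec. 4; for general spaces see R. Adamczak and D. Kutek, arXiv:2408.04090.

[21] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998).

[22] J. Bellazzini, N. Boussaïd, L. Jeanjean and N. Visciglia, Commun. Math. Phys. **353**, 229 (2017).
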